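\documentclass[leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator\ord{ord}
\newcommand\case[1]{\textup{(}\textit{#1}\/\textup{)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A short proof of Boxall's bound]{A short proof of Boxall's bound for
torsion points on odd-degree hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperelliptic curves, Torsion points, Division polynomials}
\subjclass{14H40, 14H45, 14G17}

\begin{document}

\begin{abstract}
Boxall bounded the number of $N$-torsion points on an odd-degree hyperelliptic
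curve of genus $g$ by showing that they are zeros of order at least $g$ of a
universal polynomial, whose degree he determined. We give a short proof of his
theorem, under a weaker hypothesis on the characteristic. One substitution
replaces the calculus of Hasse-Schmidt derivatives, and one differentiation
replaces the evaluation of the leading coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let
$X$ be the curve of genus $g\geq 1$ obtained by adding a point $\infty$ to a
smooth affine curve
\begin{equation*}
y^2+Q(x)y=P(x),\qquad P \text{ monic},\quad \deg P=2g+1,\quad \deg Q\leq g.
\end{equation*}
We regard $X$ as a subvariety of its jacobian $J$ by means of
$\xi\mapsto[\xi]-[\infty]$. Write $J[N]$ for the group of points killed by $N$,
and put $\tilde J[N]=J[N]-J[2]$. Let $\tilde U_N\in k[x]$ be the monic
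squarefree polynomial whose roots are the $x$-coordinates of the points of
$X\cap\tilde J[N]$.

Let $\Lambda$ be the polynomial ring over $\bZ$ in the coefficients of a generic
pair $(P,Q)$. For $N\geq 2g+1$, Boxall \cite[Definition~2.7]{Bo23} introduced a
polynomial $\Delta_N\in\Lambda[x]$, which up to sign is one of the division
polynomials of Cantor \cite{Ca94}. We construct it in \S~\ref{sec:univ}, and we
denote by $\Delta_{X,N}\in k[x]$ its specialization to $X$. Our purpose is to
give a short proof of the following result.

\begin{theorem}\label{th:main}
Let $N\geq 2g+1$, and put
\begin{equation*}
\delta_{N,g}=\begin{cases} g(N+2)(N-2g)/2 & \text{for even $N$},\\
g(N+1)(N-2g+1)/2 & \text{for odd $N$}.\end{cases}
\end{equation*}

\case{a} The degree of $\Delta_N$ in $x$ is $\delta_{N,g}$. The polynomial
$\Delta_{X,N}$ has degree at most $\delta_{N,g}$ and is divisible by
$\tilde U_N^{\,g}$.

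\case{b} If $\Delta_{X,N}\neq 0$, then
$\sharp\,(X\cap\tilde J[N])\leq \frac2g\deg\Delta_{X,N}$.

\case{c} Assume that $p=0$ or $p>N$, or more generally that
\begin{equation}\label{eq:hyp}
2N(N-1)\cdots(N-2g+2)\neq 0\quad\text{in $k$}.
\end{equation}
Then $\deg\Delta_{X,N}=\delta_{N,g}$, so that $\Delta_{X,N}\neq0$ and
\begin{equation*}
\sharp\,(X\cap\tilde J[N])\leq\begin{cases}(N+2)(N-2g) & \text{for even $N$},\\
(N+1)(N-2g+1) & \text{for odd $N$}.\end{cases}
\end{equation*}
\end{theorem}

This is \cite[Theorem~1.2]{Bo23}, where \case{c} is stated for $p=0$ or $p>N$.
Parts \case{a} and \case{b} hold in all characteristics, including $2$. For a
fixed prime $p>2g$, condition \eqref{eq:hyp} admits infinitely many $N$.

The proof in \cite{Bo23} works with the Hasse-Schmidt derivatives of the
functions $x^iy$. It finds their denominators by one induction and their
leading terms by another, evaluates in closed form the determinant of the
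leading coefficients, and divides out a power of $F=Q^2+4P$. The derivatives
are then extended to the completed local rings of $X$. A later paper
\cite{Bo22} treats arbitrary curves, and recovers the bound by estimating the
valuations of a wronskian at the ramification points.

Our argument has three steps. First, we replace $x$ by $x+Ft$. The effect on $y$
is described by a power series $S$ that has coefficients in $\Lambda[x]$ by
construction, and $\Delta_N$ is a determinant in these coefficients. Next, if
the coefficient of $x^{\delta_{N,g}}$ vanished, then $(1+4t)^{g+1/2}$ would have
an unusually good rational approximation. One differentiation rules this out, so
there is no determinant to evaluate. Finally, the substitution is a ring
homomorphism, so a zero of order $N$ of a function is a zero of order at least
$N-n$ of the coefficient of $t^n$ in its image. This gives the divisibility. No
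step depends on the parity of $N$, and we use only elementary facts about
divisors on curves.

The same tools give two further results of Boxall
\cite[Propositions~3.10 and~1.5]{Bo23}. They are not needed for the theorem, and
we prove them in \S~\ref{sec:more}.

\begin{prop}\label{prop:more}
Let $N\geq 2g+1$ and let $p$ be arbitrary.

\case{a} The cardinality of $X\cap\tilde J[N]$ is at most $g(N^2-(2g)^2)$ for
even $N$, and at most $g(N^2-(2g-1)^2)$ for odd $N$.

\case{b} Let $0\leq r\leq 2g-2$ and
$\ve_{r,g}=(g-\lfloor\frac{r+1}2\rfloor)(\lfloor\frac r2\rfloor+1)$. Then
$\Delta_{X,N+r}$ is divisible by $\tilde U_N^{\,\ve_{r,g}}$.
\end{prop}

\begin{rems}
\case{a} The description of division polynomials through Pad\'e approximation
of a square root is due to Cantor \cite{Ca94}, and the determinant that we take
as a definition appears in \cite[Corollary~2.10]{Bo23}. The idea that a function
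with divisor $N[\xi]-N[\infty]$ gives a combination of rows vanishing to order
$g$ is Boxall's \cite[Theorem~3.8]{Bo23}.

\case{b} Comparing the degree and the order of vanishing of a $2\times2$
wronskian, as in Lemma~\ref{lem:nonzero}, is a classical device, familiar from
Pad\'e approximation and from the theorem of Stothers and Mason
\cite{St81,Ma84}.

\case{c} Condition \eqref{eq:hyp} is not new either. In his summary of Cantor's
results, de Jong \cite[\S~2]{dJ11} records that every prime factor of the leading
coefficient divides $(n-g+1)\cdots(n+g-1)$, where $n=N-g+1$. Our contribution is
the proof. It does not produce the closed formula for that coefficient given in
\cite[Corollary~2.8]{Bo23}.
\end{rems}

\subsection{Notation}
Fix $N\geq 2g+1$. As in \cite{Bo23}, put $\mu=\lfloor\frac{N-2g-1}2\rfloor$ and
$\nu=\lfloor\frac N2\rfloor+1$. For an integer $i$, we have $2i\leq N$ exactly
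when $i<\nu$, and $2i+2g+1\leq N$ exactly when $i\leq\mu$. Moreover
\begin{equation*}
\mu+\nu=N-g,\qquad \mu+g<\nu,\qquad 2g\nu(\mu+1)=\delta_{N,g}.
\end{equation*}
We write $[t^n]f$ for the coefficient of $t^n$ in a power series $f$, and we set
\begin{equation*}
T(f)=\bigl([t^{\nu+j-i}]f\bigr)_{0\leq i,j\leq\mu}.
\end{equation*}
If $B=b_0+b_1t+\cdots+b_\mu t^\mu$, then
\begin{equation}\label{eq:T}
(b_0,\dots,b_\mu)\,T(f)=\bigl([t^\nu](Bf),\dots,[t^{N-g}](Bf)\bigr).
\end{equation}

\section{A substitution and the universal polynomial}\label{sec:univ}

In this section $P$ and $Q$ are generic, and $\Lambda[x,y]$ is the domain defined
by $y^2+Qy=P$. Put $w=2y+Q$ and $F=Q^2+4P$, so that $w^2=F$. For a polynomial $G$
in $x$, let $G^*$ be the result of replacing $x$ by $x+Ft$ in $G$. Its degree in
$t$ is at most $\deg G$.

\subsection{Construction of $\Delta_N$}

\begin{lemma}\label{lem:S}
There is a series $S=\sum_{n\geq1}s_nt^n$, with $s_n\in\Lambda[x]$, having the
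following properties.

\case{a} Let $Z$ be the square root of $F^*/F$ with constant term $1$. Then
$Z-2S$ is a polynomial in $t$ of degree at most $g$.

\case{b} There is a homomorphism of $\Lambda$-algebras
$\tau:\Lambda[x,y]\to\Lambda[x,y][[t]]$, equal to the identity modulo $t$, such
that $\tau(x)=x+Ft$ and $\tau(y)-wS$ is a polynomial in $t$ of degree at most $g$.
\end{lemma}

\begin{proof}
Write $P^*=P+FP_1$ and $Q^*=Q+FQ_1$. Then $P_1,Q_1\in t\Lambda[x][t]$ and
$\deg_tQ_1\leq g$. Define $S$ by
\begin{equation}\label{eq:S}
S=P_1+PQ_1^2-QQ_1S-S^2.
\end{equation}
This expresses $s_n$ as a polynomial in $s_1,\dots,s_{n-1}$ over $\Lambda[x]$,
so $S$ exists and has coefficients in $\Lambda[x]$. Completing the square gives
\begin{equation*}
(1+QQ_1+2S)^2=1+2QQ_1+FQ_1^2+4P_1=F^*/F.
\end{equation*}
Hence $Z=1+QQ_1+2S$, which proves \case{a}. Now put $Y=y-wyQ_1+wS$. Then
\begin{equation*}
2Y+Q^*=w\bigl(1+(w-2y)Q_1+2S\bigr)=wZ.
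\end{equation*}
Squaring gives $(2Y+Q^*)^2=F^*$, that is, $Y^2+Q^*Y=P^*$. So we may take
$\tau(y)=Y$.
\end{proof}

\begin{defn}\label{def:Delta}
We put $\Delta_N=\det T(S)=\det(s_{\nu+j-i})_{0\leq i,j\leq\mu}\in\Lambda[x]$.
\end{defn}

Let $\Phi$ and $\Psi$ be polynomials in $x$ with $\deg\Phi<\nu$ and
$\deg\Psi\leq\mu$. Since $\mu+g<\nu$, the difference $\tau(\Phi+\Psi y)-w\Psi^*S$
is a polynomial in $t$ of degree less than $\nu$. Thus
\begin{equation}\label{eq:key}
[t^n]\,\tau(\Phi+\Psi y)=w\,[t^n](\Psi^*S)\qquad\text{for all $n\geq\nu$}.
\end{equation}

\subsection{Agreement with Boxall's definition}
Let $D_n=\frac1{n!}(d/dx)^n$, acting on the fraction field of $\Lambda[x,y]$. The
polynomial of \cite{Bo23} is defined as
\begin{equation*}
F^{-\mu(\mu+1)/2}\det\bigl(w^{2n-1}D_n(x^iy)\bigr)_{0\leq i\leq\mu,\ \nu\leq n\leq\nu+\mu}.
\end{equation*}
We have $\tau(f)=\sum_nF^nD_n(f)t^n$, because both sides are homomorphisms of
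$\Lambda$-algebras sending $x$ to $x+Ft$ and $w$ to the square root of $F^*$ with
constant term $w$. So $w^{2n-1}D_n(x^iy)=[t^n]\bigl((x+Ft)^iS\bigr)$ by
\eqref{eq:key}. By \eqref{eq:T}, Boxall's matrix is therefore $T(S)$ multiplied
on the left by a triangular matrix with diagonal $1,F,\dots,F^\mu$, and the two
definitions agree. The operators $D_n$ will not be used again.

\subsection{The degree of $\Delta_N$}
Let $z=(1+4t)^{g+1/2}\in\bZ[\frac12][[t]]$ be the square root of $(1+4t)^{2g+1}$
with constant term $1$.

\begin{lemma}\label{lem:degree}
We have $\deg\Delta_N\leq\delta_{N,g}$, and the coefficient of $x^{\delta_{N,g}}$
in $\Delta_N$ is $2^{-\mu-1}\det T(z)$.
\end{lemma}

\begin{proof}
Since $F$ has leading term $4x^{2g+1}$, the binomial theorem shows that the
polynomial $[t^i](F^*/F)$ has leading term $4^i\binom{2g+1}ix^{2gi}$ for
$0\leq i\leq 2g+1$. Put $u=1/x$ and replace $t$ by $u^{2g}t$. Then $Z^2$ becomes
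an element of $1+t\Lambda[u][t]$ congruent to $(1+4t)^{2g+1}$ modulo $u$. Taking
the square root by the binomial series, we see that $Z$ becomes a series over
$\Lambda[\frac12][u]$ congruent to $z$ modulo $u$. By
Lemma~\ref{lem:S}~\case{a}, it follows that
\begin{equation}\label{eq:lead}
2s_n=([t^n]z)\,x^{2gn}+\text{terms of lower degree}\qquad (n>g).
\end{equation}
Each term of $\det T(S)$ is, up to sign, a product of $\mu+1$ factors $s_n$ whose
indices exceed $g$ and add up to $\nu(\mu+1)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:nonzero}
In any field $k$ satisfying \eqref{eq:hyp}, we have $\det T(z)\neq0$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:T}, there are $A,B\in k[t]$ with $\deg A<\nu$,
$\deg B\leq\mu$ and $B\neq0$, such that $\varphi=A+Bz$ is divisible by
$t^{N-g+1}$. Put $\psi=A-Bz$. The polynomial
\begin{equation*}
\varphi\psi=A^2-(1+4t)^{2g+1}B^2
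\end{equation*}
has degree at most $N$, and it is non-zero because a square cannot have odd
degree. The orders $a$ and $b$ of $\varphi$ and $\psi$ at $t=0$ therefore satisfy
$a\geq N-g+1$ and $a+b\leq N$, whence
\begin{equation*}
N-2g+2\leq a-b\leq N.
\end{equation*}
By \eqref{eq:hyp}, $a-b\neq0$ in $k$. So $\varphi'\psi-\varphi\psi'$ is non-zero,
of order $a+b-1\geq N-g$. On the other hand $(1+4t)z'=(4g+2)z$, which gives
\begin{equation*}
\varphi'\psi-\varphi\psi'=\frac{2z}{1+4t}\Bigl((1+4t)(AB'-A'B)+(4g+2)AB\Bigr).
\end{equation*}
This is a unit of $k[[t]]$ times a polynomial of degree at most $\nu-1+\mu=N-g-1$,
a contradiction.
\end{proof}

\section{Torsion points on odd-degree hyperelliptic curves}\label{sec:torsion}

\subsection{Preliminaries}\label{subsec:prelim}
We specialize $P$ and $Q$ to the polynomials defining $X$, and keep the letters
$F$, $w$, $S$, $\tau$ for the specialized objects. This is legitimate in every
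characteristic, since they are all defined over $\Lambda$.
Lemma~\ref{lem:S}~\case{b} remains true for the coordinate ring $k[x,y]$ of
$X-\{\infty\}$, and hence \eqref{eq:key} holds for $\Phi,\Psi\in k[x]$.

Let $\xi=(x_0,y_0)\in X\cap\tilde J[N]$, and put $\bar\xi=(x_0,-y_0-Q(x_0))$. The
divisor of $x-x_0$ is $[\xi]+[\bar\xi]-2[\infty]$, so $\bar\xi=-\xi\neq\xi$ in
$J$. It follows that $w(\xi)\neq0$, that $x-x_0$ has a simple zero at $\xi$, and
that
\begin{equation}\label{eq:count}
\sharp\,(X\cap\tilde J[N])=2\deg\tilde U_N.
\end{equation}

Choose a function $\alpha=\Phi(x)+\Psi(x)y\in k[x,y]$ with divisor
$N[\xi]-N[\infty]$. As $x$ and $y$ have poles of orders $2$ and $2g+1$ at
$\infty$, the leading terms of $\Phi$ and $\Psi y$ there cannot cancel. Hence
$\deg\Phi<\nu$ and $\deg\Psi\leq\mu$. Also $\Psi(x_0)\neq0$, since
$\alpha(\xi)\neq\alpha(\bar\xi)$.

\begin{lemma}\label{lem:order}
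For $n\geq\nu$, we have $\ord_{x_0}[t^n](\Psi^*S)\geq N-n$.
\end{lemma}

\begin{proof}
We may assume that $n\leq N$. Let $\fm\subset k[x,y]$ be the maximal ideal of
$\xi$. Since $\alpha\in\fm^N$, the series $\tau(\alpha)$ is a sum of products of
$N$ series with constant terms in $\fm$. Hence $[t^n]\tau(\alpha)\in\fm^{N-n}$.
Now use \eqref{eq:key}, recalling that $w(\xi)\neq0$ and that $x-x_0$ has a
simple zero at $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\case{a} The assertions about degrees follow from Lemma~\ref{lem:degree} and from
Lemma~\ref{lem:nonzero} applied to $\bQ$. Let $x_0$ be a root of $\tilde U_N$,
take $\Psi$ as above and write $\Psi^*=b_0+\cdots+b_\mu t^\mu$, so that
$b_0=\Psi$. By \eqref{eq:T} and Lemma~\ref{lem:order},
\begin{equation*}
(b_0,\dots,b_\mu)\,T(S)\equiv0\pmod{(x-x_0)^g}.
\end{equation*}
Multiplying by the adjugate of $T(S)$ shows that $(x-x_0)^g$ divides
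$\Psi\Delta_{X,N}$. Since $\Psi(x_0)\neq0$, it divides $\Delta_{X,N}$.

\case{b} Combine \case{a} with \eqref{eq:count}.

\case{c} By Lemmas~\ref{lem:degree} and \ref{lem:nonzero}, the coefficient of
$x^{\delta_{N,g}}$ in $\Delta_{X,N}$ is non-zero. The bound now follows from
\case{b}. \qed

\section{Proof of Proposition~\ref{prop:more}}\label{sec:more}

\case{a} For a sequence $j$ of integers $\nu\leq j_0<\cdots<j_\mu\leq N-1$, put
$\Pi_j=\det(s_{j_\ell-i})_{0\leq i,\ell\leq\mu}\in k[x]$. The adjugate argument
above shows that $\tilde U_N^{\,N-j_\mu}$ divides $\Pi_j$. The bound
$\deg s_n\leq 2gn$ for $n>g$ holds over $\Lambda$ by \eqref{eq:lead}, and hence
over $k$. So if $\Pi_j\neq0$, then
\begin{equation*}
(N-j_\mu)\,\sharp\,(X\cap\tilde J[N])\leq2\deg\Pi_j\leq
4g\sum_{\ell=0}^\mu(j_\ell-\ell)\leq4g(\mu+1)(N-\mu-1).
\end{equation*}
This recovers \cite[Theorem~3.8]{Bo23}, and the last expression is the stated
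bound.

It remains to see that some $\Pi_j$ is non-zero. Smoothness implies that
$F\neq0$, and $J[N]$ is finite, so there is a point $\xi=(x_0,y_0)$ of $X$ outside
$J[N]$ with $F(x_0)\neq0$. Applying $\tau$ and evaluating the coefficients at
$\xi$ gives the expansion of a function in the local parameter
$t=(x-x_0)/F(x_0)$. Suppose that every $\Pi_j(x_0)$ vanishes. Then there is a
non-zero $B\in k[t]$ of degree at most $\mu$ such that $[t^n](BS)$ vanishes at
$x_0$ for $\nu\leq n<N$. By Lemma~\ref{lem:S}~\case{b}, there is $A\in k[t]$ of
degree less than $\nu$ such that the non-zero function $A(t)+B(t)y$ vanishes to
order at least $N$ at $\xi$. Its only pole is $\infty$, of order at most $N$. So
$\xi\in J[N]$, a contradiction.

\case{b} Let $\mu'$, $\nu'$, $T'$ be the analogues of $\mu$, $\nu$, $T$ for $N+r$,
and put $q=\lfloor r/2\rfloor$. Then $\mu'\geq\mu+q$ and $\nu'\geq\nu+q$. Take
$x_0$ and $\Psi$ as in \ref{subsec:prelim}. Let $C$ be the square matrix whose
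rows are the coefficient vectors of
\begin{equation*}
\Psi^*,\ t\Psi^*,\ \dots,\ t^q\Psi^*,\ t^{q+1},\ \dots,\ t^{\mu'}.
\end{equation*}
It is triangular, and its determinant $\Psi^{q+1}$ does not vanish at $x_0$.
Label the columns of $C\,T'(S)$ by $n=\nu',\dots,N+r-g$. For $0\leq\ell\leq q$, the
entry in row $\ell$ and column $n$ is $[t^{n-\ell}](\Psi^*S)$, which has order at
least $N-n+\ell$ at $x_0$ by Lemma~\ref{lem:order}. In any term of the determinant
these $q+1$ rows use distinct columns, whose labels add up to at most
$\sum_{\ell=0}^q(N+r-g-q+\ell)$. Every term therefore has order at least
$(q+1)(g-r+q)=\ve_{r,g}$. \qed

\section{Examples}

\begin{example}
Take the curve $y^2+y=x^5$, with $p\neq5$ and $N=5$. Here $F=4x^5+1$ and $Q_1=0$,
so \eqref{eq:S} reads
\begin{equation*}
S+S^2=5x^4t+10x^3Ft^2+10x^2F^2t^3+\cdots.
\end{equation*}
Thus $s_1=5x^4$, $s_2=15x^8+10x^3$ and $\Delta_{X,5}=s_3=10x^2(x^5-1)^2$. This
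agrees with \cite[Example~5.1]{Bo23}, where $X\cap\tilde J[5]$ is shown to have
$12$ points if $p\neq2$ and $32$ points if $p=2$. So the bound in
Theorem~\ref{th:main}~\case{c} can be attained, and it needs some hypothesis
on $p$.
\end{example}

\begin{example}
Take $g=2$, $N=8$ and $p=5$. Then \eqref{eq:hyp} holds although $p<N$, and so
$\sharp\,(X\cap\tilde J[8])\leq40$ for every $X$. As a check,
\begin{equation*}
z=1+10t+30t^2+20t^3-10t^4+12t^5-20t^6+\cdots,
\end{equation*}
and Lemma~\ref{lem:degree} shows that $\Delta_8$ has leading coefficient
$\frac14(12^2-10\cdot20)=-14$, which is prime to $5$.
\end{example}

\end{document}
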